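\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\Ceff}{C_{\mathrm{eff}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The VRJP on the hierarchical lattice]{A short proof of the phase transition and of fractional-moment decay for the VRJP on the hierarchical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang and Zeng showed that the vertex-reinforced jump process on the hierarchical lattice is transient in spectral dimension \(d>2\), and recurrent if \(d<2\) or if \(d=2\) and the reinforcement is strong. In the recurrent cases they bounded the fractional moments of the effective \(H^{2|2}\) field. We give a short proof of all these statements, starting from the finite-volume random Schr\"odinger representation. Recurrence and transience come from a single Schur complement identity, which also gives recurrence at \(d=2\) for every reinforcement strength. The moment bounds come from an inequality between two consecutive scales.
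\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Divide \(\X=\{1,2,\dots\}\) into dyadic blocks, and let \(d_{\X}(i,j)\) be the least order of a block that holds both \(i\) and \(j\). Given \(\rho>1\) and \(\Wb>0\), join every two distinct vertices by an edge of weight
\[
W_{i,j}=\Wb(2\rho)^{-d_{\X}(i,j)} .
\]
This weighted graph is Dyson's hierarchical lattice \cite{Dyson}, of spectral dimension \(d=2\log 2/\log\rho\).

We consider the vertex-reinforced jump process (VRJP) on this graph, and the effective \(H^{2|2}\) field \(u\) that serves as its random environment. Our aim is a short proof of the following theorem of Wang and Zeng \cite{WZ}, whose critical case we also extend.

\medskip
\noindent{\bf Theorem (Informal).} The VRJP is transient if \(d>2\) and recurrent if \(d\le2\). If \(d<2\), or if \(d=2\) and \(\Wb\) is small, the field pinned at \(j\) satisfies
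\[
\E\bigl(e^{su_i^{[j]}}\bigr)\le K\theta^{-s\,d_{\X}(i,j)},\qquad 0<s<\tfrac12,
\]
with \(\theta>1\) and uniformly in the volume. For \(d<2\) this holds with \(\theta=2\rho\), and there is a matching lower bound.
\medskip

Theorems~\ref{thm-phase}--\ref{thm-two} give the precise statements, with the rates of \cite{WZ}. Recurrence at \(d=2\) is proved in \cite{WZ} for small \(\Wb\), and is conjectured for all \(\Wb\) in \cite{HWZ}.

The VRJP is attracted to the sites where it has already spent time, and the attraction is stronger when \(\Wb\) is smaller. On a finite graph it is a mixture of reversible Markov chains \cite{ST}, whose conductances can be read from the Green's function \(G\) of a random Schr\"odinger matrix \cite{STZ}. On \(\mathbb Z^d\) this representation leads to a phase transition for \(d\ge3\) \cite{ST} and to recurrence for \(d=2\) \cite{Sabot,KP}. Exponential decay of fractional moments on \(\mathbb Z^2\) was obtained recently in \cite{WZ2}.

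On the hierarchical lattice, Disertori, Merkl and Rolles found an exact coarse-graining of the field \cite{DMR1} and bounded its moments in the transient regime \cite{DMR2}. Wang and Zeng deduce transience from these bounds. For recurrence they apply the fractional-moment method \cite{AM,CZ} to path expansions on a family of coarse-grained graphs. Poudevigne \cite{Pou} proved by a monotone coupling that the VRJP is recurrent on every recurrent, locally finite network. The extension to infinite degrees suggested in \cite{DMR2} would be another route to recurrence for \(d\le2\). We use none of these results.

Our proof stays on one finite graph and follows the blocks \(A_0\subset A_1\subset\cdots\) around a vertex \(o\). The edges leaving a block form a matrix of rank one. As a result, enlarging \(A_k\) to \(A_{k+1}\) reduces the gap between \(G(o,o)\) and its Dirichlet version by a fraction \(r_k\) that is a ratio of two quadratic forms. This fraction stays away from zero in probability when \(d\le2\), and is summable when \(d>2\), which gives the phase diagram. For the moments we follow the total influence of the exterior of \(A_k\) on \(A_k\). It obeys a one-step inequality, so there are no paths to count, and the two-point bound is the one-point bound applied twice.

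Several ingredients come from earlier work. The gap just mentioned is the finite-volume form of the term \(\psi^2/(2\gamma)\) in the recurrence criterion of Sabot and Zeng \cite{SZ}. Rank-one recursions across scales are standard for the hierarchical Anderson model \cite{Kri}. The idea of bounding fractional moments scale by scale, by factoring out independent inverse Gamma variables, is that of \cite{WZ}, and Section~\ref{sec-fm} is a shorter way to carry it out. Lemma~\ref{lem-laws} collects known laws \cite{SZ,LW,HWZ,WZ2}, and we include its proof.

Section~\ref{sec-def} sets up the model and states the results. Section~\ref{sec-phase} treats recurrence and transience, and Section~\ref{sec-fm} the fractional moments. These last two sections are independent of each other.

\section{The model and the results}\label{sec-def}

The blocks of order \(k\ge0\) are the sets \(\{2^k(m-1)+1,\dots,2^km\}\), \(m\ge1\). Let \(A_k(i)\) be the one containing \(i\), so that \(d_\X(i,j)=\min\{k:j\in A_k(i)\}\). Put \(w_k=\Wb(2\rho)^{-k}\). Then \(W_{i,j}=w_{d_\X(i,j)}\) for \(i\ne j\), and we set \(W_{i,i}=0\). The total weights leaving a block of order \(k\), from one of its vertices and from the whole block, are
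\begin{equation}\label{eq-eta}
\eta_k=\sum_{\ell>k}2^{\ell-1}w_\ell=\frac{\Wb\rho^{-k}}{2(\rho-1)},
\qquad
\lambda_k=2^k\eta_k=\frac{\Wb}{2(\rho-1)}\Bigl(\frac2\rho\Bigr)^k .
\end{equation}
Thus \(\lambda_k\) is nonincreasing if \(d\le2\), that is \(\rho\ge2\), and grows geometrically if \(d>2\).

The VRJP \((Y_t)_{t\ge0}\) jumps from its current position \(i\) to \(j\) at rate \(W_{i,j}(1+\int_0^t\one_{Y_v=j}\,dv)\). Its total jump rate at time \(t\) lies between \(\eta_0\) and \((1+t)\eta_0\), so it jumps infinitely often and does not explode. Visits are counted along its jump chain.

\subsection{Finite boxes}

Let \(\Lambda_n=\{1,\dots,2^n\}\) and \(V=\Lambda_n\cup\{\delta\}\), where the extra vertex \(\delta\) is joined to each vertex of \(\Lambda_n\) with weight \(\eta_n\). As long as the VRJP on \(\X\) has not left \(\Lambda_n\), it has spent no time outside. It therefore has the same law, up to its exit, as the VRJP on \(V\) up to its first visit to \(\delta\).

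We quote two facts about finite graphs. Write \(H=2\beta-W\), where \(\beta\) acts as a diagonal matrix, and write \(H>0\) if \(H\) is positive definite.

\smallskip
\noindent\textbf{(F1)} \cite[Theorem~1]{STZ}, \cite[Lemma~4]{SZ}, \cite{LW}. For a finite set \(U\), a symmetric matrix \(W\) on \(U\) with nonnegative entries, and \(\eta\in[0,\infty)^U\), the measure
\[
\nu_U^{W,\eta}(d\beta)=\Bigl(\frac2\pi\Bigr)^{|U|/2}\one_{H>0}\,
e^{-\frac12\ip{\one}{H\one}-\frac12\ip{\eta}{H^{-1}\eta}+\ip{\eta}{\one}}\frac{d\beta}{\sqrt{\det H}}
\]
has total mass one. Diagonal entries of \(W\) are allowed, as they only translate \(\beta\).

\smallskip
From now on \(\beta\) has law \(\nu_V^{W,0}\), and \(G=H^{-1}\). The effective field pinned at \(j\in V\) is defined by
\[
e^{u_i^{[j]}}=G(j,i)/G(j,j),\qquad\text{and we put } u^{(n)}=u^{[\delta]}.
\]

\noindent\textbf{(F2)} \cite[Theorem~2]{ST}, \cite[Theorem~3]{STZ}. The jump chain of the VRJP on \(V\) started at \(o\) has the annealed law of the random walk from \(o\) in the conductances \(C_{x,y}=W_{x,y}\exp(u_x^{[o]}+u_y^{[o]})\).

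\smallskip
For \(U\subset V\), let \(G^U\) be the inverse of the submatrix \(H_{U,U}\), extended by zero when convenient. Since \(H>0\), the series \(G^U=\sum_{\ell\ge0}(2\beta_U)^{-1}(W_{U,U}(2\beta_U)^{-1})^\ell\) converges; see \cite[Proposition~6]{SZ}. Hence, entry by entry,
\begin{equation}\label{eq-mono}
0\le G^U\le G^T\qquad\text{for }U\subset T\subset V .
\end{equation}
If \(T\) is the disjoint union of \(U\) and \(B\), block inversion gives
\begin{align}
(G^T)_{B,B}&=\bigl(H_{B,B}-W_{B,U}G^UW_{U,B}\bigr)^{-1},\label{eq-s1}\\
(G^T)_{U,U}&=G^U+G^UW_{U,B}(G^T)_{B,B}W_{B,U}G^U,\label{eq-s2}\\
(G^T\xi)_B&=(G^T)_{B,B}\bigl(\xi_B+W_{B,U}G^U\xi_U\bigr).\label{eq-s3}
\end{align}
The vector \(e^{u^{[j]}}\) equals \(1\) at \(j\) and is annihilated by \(H\) at the other vertices. It is therefore a function of \(\beta_{V\setminus\{j\}}\), and
\begin{equation}\label{eq-lower}
e^{u_i^{[j]}}\ge W_{i,j}/(2\beta_i)\qquad\text{for } i\ne j .
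\end{equation}

The hierarchical structure enters as follows. For \(i\in\Lambda_n\) and \(0\le k\le n\), define a vector on \(V\) by \(\zeta_k^i(x)=W_{i,x}\one_{x\notin A_k(i)}\). Then \(\ip{\zeta_k^i}{\one}=\eta_k\), and
\begin{equation}\label{eq-rank}
W_{y,x}=\zeta_k^i(x)\qquad\text{for all }y\in A_k(i),\ x\in V\setminus A_k(i).
\end{equation}

Let \(\gamma\) denote a Gamma variable with density \(e^{-t}/\sqrt{\pi t}\). It has mean \(1/2\), and for \(0<s<1/2\) we put
\[
\kappa_s=\E\bigl((2\gamma)^{-s}\bigr)=\frac{\Gamma(\frac12-s)}{2^s\sqrt\pi}.
\]

\begin{lemma}\label{lem-laws}
\begin{enumerate}
\item Let \(\xi\ge0\) be a deterministic vector supported in \(B\subset V\). Then \(\ip{\xi}{G\xi}\) is independent of \(\beta_{V\setminus B}\) and has the law of \(\ip{\xi}{\one}^2/(2\gamma)\).
\item For a block \(A\subset\Lambda_n\) of order \(k\), let \(\chi(A)=4^{-k}\ip{\one_A}{G^A\one_A}\). Then
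\[
\E\bigl(e^{-t\chi(A)/2}\bigr)=e^{\lambda_k-\sqrt{\lambda_k^2+t}}\quad(t\ge0),\qquad \E\bigl(\chi(A)\bigr)=1/\lambda_k .
\]
\end{enumerate}
In particular, the laws of \(G(x,x)\) and of \(\beta_x=1/(2\chi(\{x\}))\) depend neither on \(n\) nor on \(x\in\Lambda_n\).
\end{lemma}

\begin{proof}
Put \(U=V\setminus B\), \(\eta=W_{U,B}\one\), \(\check W=W_{B,B}+W_{B,U}G^UW_{U,B}\) and \(\check H=2\beta_B-\check W\). We have \(H>0\) if and only if \(H_{U,U}>0\) and \(\check H>0\). In that case \(\det H=\det H_{U,U}\det\check H\), and
\[
\ip{\one}{H\one}=\ip{\one}{H_{U,U}\one}+\ip{\eta}{G^U\eta}-2\ip{\eta}{\one}+\ip{\one}{\check H\one}.
\]
So the density factorizes: \(\beta_U\) has law \(\nu_U^{W,\eta}\), and given \(\beta_U\), the vector \(\beta_B\) has law \(\nu_B^{\check W,0}\).

(1) By \eqref{eq-s1}, \(G_{B,B}=\check H^{-1}\). Since \(\nu_B^{\check W,t\xi}\) has mass one,
\[
\E\bigl(e^{-t^2\ip{\xi}{G\xi}/2}\bigm|\beta_U\bigr)=e^{-t\ip{\xi}{\one}},\qquad t\ge0 .
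\]
This identifies the conditional law, because \(\E(e^{-a^2/(4\gamma)})=e^{-a}\) for \(a\ge0\).

(2) With \(U=A\) we find that \(\beta_A\) has law \(\nu_A^{W,2^{-k}\lambda_k\one}\). The density of \(\nu_A^{W,2^{-k}\lambda\one}\) depends on \(\lambda\) only through the factor \(e^{\lambda-\lambda^2\chi(A)/2}\). Its mass is one for \(\lambda=\sqrt{\lambda_k^2+t}\), which is the first formula. Differentiating at \(t=0\) gives the second.
\end{proof}

\subsection{Results and plan of the proofs}

\begin{theorem}\label{thm-phase}
Let \(\Wb>0\), and start the VRJP on \(\X\) at any vertex.
\begin{enumerate}
\item If \(d>2\), almost surely each vertex is visited finitely often.
\item If \(d\le2\), almost surely each vertex is visited infinitely often.
\end{enumerate}
\end{theorem}

In the next two theorems \(0<s<1/2\), and \(K\) denotes a positive constant depending only on \(\Wb,\rho,s\). The critical rate of \cite{WZ} is
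\[
c=c(\Wb,s)=\frac{2}{(1+q+q^2)^{1/s}},\qquad q=\kappa_s\bigl(\Wb/4\bigr)^s .
\]
It tends to \(2\) as \(\Wb\to0\).

\begin{theorem}\label{thm-one}
There is \(\Wb_0(s)>0\) such that the following holds for all \(n\ge1\) and \(i\in\Lambda_n\).
\begin{enumerate}
\item If \(d<2\), then \(K^{-1}\rho^{-sn}\le\E(e^{su_i^{(n)}})\le K\rho^{-sn}\).
\item If \(d=2\) and \(\Wb\le\Wb_0(s)\), then \(c>1\) and \(\E(e^{su_i^{(n)}})\le Kc^{-sn}\).
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-two}
The following holds for all \(n\ge1\) and \(i,j\in\Lambda_n\).
\begin{enumerate}
\item If \(d<2\), then \(K^{-1}(2\rho)^{-s\,d_\X(i,j)}\le\E(e^{su_i^{[j]}})\le K(2\rho)^{-s\,d_\X(i,j)}\).
\item If \(d=2\) and \(\Wb\le\Wb_0(s)\), then \(\E(e^{su_i^{[j]}})\le K(2c)^{-s\,d_\X(i,j)}\).
\end{enumerate}
\end{theorem}

The lower bounds follow at once from \eqref{eq-lower}, since the law of \(\beta_i\) is fixed. For the rest, we insert \eqref{eq-rank} in a block inversion formula and apply Lemma~\ref{lem-laws}. Formula \eqref{eq-s2} leads to Theorem~\ref{thm-phase}, and formula \eqref{eq-s3} to the upper bounds.

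\section{Recurrence and transience, proof of Theorem~\ref{thm-phase}}\label{sec-phase}

Fix the starting point \(o\) and take \(n\) so large that \(o\in\Lambda_n\). Write \(A_k=A_k(o)\), \(B_k=A_{k+1}\setminus A_k\), \(\zeta_k=\zeta_k^o\) and \(u=u^{[o]}\). Define
\[
D_k=G(o,o)-G^{A_k}(o,o),\qquad \gamma_k=\frac{\eta_k^2}{2\ip{\zeta_k}{G\zeta_k}},\qquad 0\le k\le n .
\]
Both depend on \(n\), but each \(\gamma_k\) has the law of \(\gamma\), by Lemma~\ref{lem-laws}. Let \(\Ceff\) be the effective conductance between \(o\) and \(\delta\) in the network of (F2), and let \(\pi_x=\sum_yC_{x,y}\). The first lemma compares \(\Ceff\) with \(D_n\), and the second computes \(D_n\) one scale at a time.

\begin{lemma}\label{lem-ceff}
We have \(D_n/G(o,o)^2\le\Ceff\le4\beta_o^2D_n\).
\end{lemma}

\begin{proof}
Let \(\varphi=e^u\), \(\hat\varphi=G^{\Lambda_n}(o,\cdot)/G^{\Lambda_n}(o,o)\) and \(v=\hat\varphi/\varphi\). Then \(v(o)=1\), \(v(\delta)=0\), and
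\[
\sum_yC_{x,y}\bigl(v(x)-v(y)\bigr)=\varphi(x)(H\hat\varphi)(x)-\hat\varphi(x)(H\varphi)(x).
\]
The right side vanishes on \(\Lambda_n\setminus\{o\}\), so \(v\) is the voltage. At \(x=o\) it gives the current
\[
\Ceff=\frac1{G^{\Lambda_n}(o,o)}-\frac1{G(o,o)}=\frac{D_n}{G^{\Lambda_n}(o,o)\,G(o,o)} .
\]
Finally, \(1/(2\beta_o)\le G^{\Lambda_n}(o,o)\le G(o,o)\) by \eqref{eq-mono}.
\end{proof}

\begin{lemma}\label{lem-step}
For \(k\le n\) we have \(D_k\ge\eta_k^2/(8\beta_o^2\gamma_k)\). For \(k<n\) we have \(D_{k+1}=(1-r_k)D_k\), where \(0\le r_k\le1\) and, with \(\alpha=1-1/\rho\),
\begin{equation}\label{eq-rk}
2\alpha^2\gamma_k\,\chi(B_k)\le r_k\le8\alpha^2\gamma_k\,\chi(A_{k+1}).
\end{equation}
\end{lemma}

\begin{proof}
Let \(f_k=(G^{A_k}\one)(o)\), which is at least \(1/(2\beta_o)\). By \eqref{eq-s2} and \eqref{eq-rank},
\[
G^T(o,o)-G^{A_k}(o,o)=f_k^2\,\ip{\zeta_k}{G^T\zeta_k}\qquad\text{for }A_k\subset T\subset V .
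\]
The choice \(T=V\) gives \(D_k=f_k^2\eta_k^2/(2\gamma_k)\), hence the first claim. The choice \(T=A_{k+1}\) then gives
\[
r_k:=\frac{D_k-D_{k+1}}{D_k}=\frac{\ip{\zeta_k}{G^{A_{k+1}}\zeta_k}}{\ip{\zeta_k}{G\zeta_k}}
=\frac{2\gamma_k w_{k+1}^2}{\eta_k^2}\,\ip{\one_{B_k}}{G^{A_{k+1}}\one_{B_k}} .
\]
By \eqref{eq-mono}, \(r_k\in[0,1]\), and the last inner product lies between \(4^k\chi(B_k)\) and \(4^{k+1}\chi(A_{k+1})\). Since \(2^kw_{k+1}=\alpha\eta_k\), this proves \eqref{eq-rk}.
\end{proof}

Below, tightness and convergence in probability refer to \(n\to\infty\). The variables \(\beta_x\), \(G(x,x)\) and \(1/G(x,x)\) are tight because their laws are fixed, and finite products of tight variables are tight.

\subsection{Recurrence when \texorpdfstring{\(d\le2\)}{d<=2}}

Here \(\lambda_k\le\lambda_0\). Lemma~\ref{lem-laws} and Markov's inequality give, for all \(b>0\),
\[
\Prob\bigl(\chi(B_k)\le b\bigr)\le e^{1/2}\,\E\bigl(e^{-\chi(B_k)/(2b)}\bigr)\le e^{1/2+\lambda_0-1/\sqrt b}.
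\]
Let \(\varepsilon>0\). By this bound and \eqref{eq-rk}, there is \(a>0\) such that \(\Prob(r_k<a)\le\varepsilon\) for all \(n\) and all \(k<n\). The expected number of \(k<n\) with \(r_k<a\) is thus at most \(\varepsilon n\). With probability at least \(1-2\varepsilon\) this number is at most \(n/2\), and then \(D_n\le G(o,o)e^{-an/2}\). Hence \(D_n\to0\) in probability, and so does \(\Ceff\), by Lemma~\ref{lem-ceff}.

Fix \(x\ne o\) and an integer \(L\ge1\), and let \(n\) be so large that \(x\in\Lambda_n\). Given the conductances, the excursions of the walk from \(o\) are independent and identically distributed. Each starts with a jump to \(x\) with probability \(C_{o,x}/\pi_o\), and visits \(\delta\) with probability \(\Ceff/\pi_o\) \cite[Section~2.2]{LP}. Stop at the end of the \(L\)-th excursion that starts with a jump to \(x\). By Wald's identity, the expected number of excursions that have visited \(\delta\) by then is \(L\Ceff/C_{o,x}\). Therefore, by (F2),
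\[
\Prob\bigl(\text{the VRJP on \(\X\) jumps from \(o\) to \(x\) fewer than \(L\) times}\bigr)
\le\E\Bigl(1\wedge\frac{L\,\Ceff}{C_{o,x}}\Bigr).
\]
By \eqref{eq-lower}, \(1/C_{o,x}\le2\beta_x/W_{o,x}^2\), which is tight. So the right side tends to \(0\) as \(n\to\infty\). As \(L\) and \(x\) are arbitrary, every vertex is almost surely visited infinitely often. \qed

\subsection{Transience when \texorpdfstring{\(d>2\)}{d>2}}

By \eqref{eq-rk}, the Cauchy--Schwarz inequality and Lemma~\ref{lem-laws},
\[
\E(r_k)\le\E(\sqrt{r_k})\le\bigl(8\,\E(\gamma_k)\,\E(\chi(A_{k+1}))\bigr)^{1/2}=2\lambda_{k+1}^{-1/2},
\]
and this is summable. Given \(\varepsilon>0\), choose \(m\) with \(\sum_{k\ge m}2\lambda_{k+1}^{-1/2}\le\varepsilon\). For each \(n\ge m\), with probability at least \(1-2\varepsilon\) we have \(\sum_{m\le k<n}r_k\le1/2\), and then
\[
D_n\ge D_m\Bigl(1-\sum_{m\le k<n}r_k\Bigr)\ge\frac{\eta_m^2}{16\beta_o^2\gamma_m}.
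\]
The laws of \(\beta_o\) and \(\gamma_m\) are fixed. Hence \(1/D_n\) is tight, and so is \(1/\Ceff\), by Lemma~\ref{lem-ceff}.

Fix \(x\in\X\), and let \(N_n\) count the visits to \(x\) before the exit from \(\Lambda_n\). Given the conductances, \(N_n\) has mean \(\pi_xv(x)/\Ceff\), where \(v\le1\) is the voltage from Lemma~\ref{lem-ceff} \cite[Section~2.2]{LP}. Since \(He^u\ge0\) and \(G\) is positive definite,
\[
\pi_x\le2\beta_xe^{2u_x}\le2\beta_x\,G(x,x)/G(o,o),
\]
which is tight. Consequently \(\Prob(N_n>L)\le\E\bigl(1\wedge\pi_x/(L\Ceff)\bigr)\) tends to \(0\) as \(L\to\infty\), uniformly in \(n\). The variables \(N_n\) increase to the total number of visits to \(x\), which is therefore almost surely finite. \qed

\section{Bounds on fractional moments}\label{sec-fm}

Fix \(0<s<1/2\). We use the inequality \((a+b)^s\le a^s+b^s\) for \(a,b\ge0\) without comment. Set
\[
P_m(s)=\prod_{k=1}^m\bigl(1+\kappa_s(4^kw_k)^s\bigr),\qquad\text{where }\ 4^kw_k=\Wb(2/\rho)^k .
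\]
If \(d<2\), then \(P_m(s)\) is bounded in \(m\). If \(d=2\), then \(P_m(s)=(1+\kappa_s\Wb^s)^m\), and we reach the rate \(c\) by passing through a larger exponent \(t\in(s,1/2)\), fixed in terms of \(s\). Since \(\Wb^t=o(q)\) as \(\Wb\to0\), we can choose \(\Wb_0(s)\) so that \((1+\kappa_t\Wb^t)^{2s/t}\le1+q+q^2<2^s\) for \(\Wb\le\Wb_0(s)\). For \(d=2\) and such \(\Wb\), we then have \(1<c<2\) and
\begin{equation}\label{eq-crit}
P_m(t)^{2s/t}\le(2/c)^{sm}\qquad\text{for all } m\ge0 .
\end{equation}

For \(j\in V\), the field \(u^{[j]}\) is a function of \(\beta_{V\setminus\{j\}}\). By Lemma~\ref{lem-laws} it is independent of \(G(j,j)\), so
\begin{equation}\label{eq-Gu}
\E\bigl(G(i,j)^s\bigr)=\kappa_s\,\E\bigl(e^{su_i^{[j]}}\bigr).
\end{equation}

\subsection{The bound on \texorpdfstring{\(G(i,\delta)\)}{G(i,delta)}}

Both theorems rest on the following estimate.

\begin{proposition}\label{prop-main}
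Let \(i\in\Lambda_n\) and \(0\le m\le n\). If \(\xi\ge0\) is a deterministic vector on \(V\) that is constant on \(A_m(i)\), then
\[
\E\bigl((G\xi)(i)^s\bigr)\le\kappa_sP_m(s)\,\E\Bigl(\bigl(\xi(i)+\ip{\zeta_m^i}{G\xi}\bigr)^s\Bigr).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-one}]
Take \(m=n\) and \(\xi=\one_{\{\delta\}}\). Then \(\xi(i)+\ip{\zeta_n^i}{G\xi}=\eta_nG(\delta,\delta)\), so Proposition~\ref{prop-main} and \eqref{eq-Gu} give
\[
\E\bigl(e^{su_i^{(n)}}\bigr)\le\kappa_sP_n(s)\,\eta_n^s .
\]
By \eqref{eq-eta}, this settles \(d<2\). For \(d=2\), we use this bound with exponent \(t\), then Jensen's inequality and \eqref{eq-crit}:
\[
\E\bigl(e^{su_i^{(n)}}\bigr)\le\bigl(\kappa_tP_n(t)\eta_n^t\bigr)^{s/t}\le K(2/c)^{sn}2^{-sn}=Kc^{-sn}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-main}]
For \(0\le k\le m\), write \(A_k=A_k(i)\), \(U_k=V\setminus A_k\) and
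\[
h_k=\xi(i)+\ip{\zeta_k^i}{G\xi}.
\]
Apply \eqref{eq-s3} with \(B=A_k\) and \(U=U_k\). By \eqref{eq-rank}, the vector \(\xi_B+W_{B,U}G^U\xi_U\) is constant, so
\[
\ip{\one_{A_k}}{G\xi}=\ip{\one_{A_k}}{G\one_{A_k}}\,\bigl(\xi(i)+\ip{\zeta_k^i}{G^{U_k}\xi}\bigr).
\]
The second factor is a function of \(\beta_{U_k}\), and it is at most \(h_k\) by \eqref{eq-mono}. By Lemma~\ref{lem-laws}, the first factor is independent of \(\beta_{U_k}\) and has the law of \(4^k/(2\gamma)\). Therefore
\begin{equation}\label{eq-block}
\E\bigl(\ip{\one_{A_k}}{G\xi}^s\bigr)\le\kappa_s4^{ks}\,\E(h_k^s).
\end{equation}
For \(k\ge1\) we have \(\zeta_{k-1}^i\le\zeta_k^i+w_k\one_{A_k}\), hence \(h_{k-1}\le h_k+w_k\ip{\one_{A_k}}{G\xi}\). With \eqref{eq-block} this gives
\[
\E(h_{k-1}^s)\le\bigl(1+\kappa_s(4^kw_k)^s\bigr)\,\E(h_k^s).
\]
Thus \(\E(h_0^s)\le P_m(s)\E(h_m^s)\), and \eqref{eq-block} with \(k=0\) completes the proof.
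\end{proof}

\subsection{The bound on \texorpdfstring{\(G(i,j)\)}{G(i,j)}}

\begin{proof}[Proof of Theorem~\ref{thm-two}]
The case \(i=j\) is trivial, so let \(d_\X(i,j)=m+1\) with \(m\ge0\). The vector \(\one_{\{j\}}\) vanishes on \(A_m(i)\), and \(\zeta_m^i\) equals \(w_{m+1}\) on \(A_m(j)\). Apply Proposition~\ref{prop-main} at \(i\) with \(\xi=\one_{\{j\}}\), and then at \(j\) with \(\xi=\zeta_m^i\). Since \(G\) is symmetric, we obtain
\[
\E\bigl(G(i,j)^s\bigr)\le\kappa_sP_m(s)\,\E\bigl((G\zeta_m^i)(j)^s\bigr)
\le\kappa_s^2P_m(s)^2\Bigl(w_{m+1}^s+\E\bigl(\ip{\zeta_m^j}{G\zeta_m^i}^s\bigr)\Bigr).
\]
By the Cauchy--Schwarz inequality, first for \(G\) and then for \(\E\), and by Lemma~\ref{lem-laws},
\[
\E\bigl(\ip{\zeta_m^j}{G\zeta_m^i}^s\bigr)
\le\E\bigl(\ip{\zeta_m^j}{G\zeta_m^j}^{s/2}\ip{\zeta_m^i}{G\zeta_m^i}^{s/2}\bigr)\le\kappa_s\eta_m^{2s}.
\]
For \(\rho\ge2\), \eqref{eq-eta} gives \(\eta_m^2\le\Wb w_{m+1}\). Using \eqref{eq-Gu}, we conclude that
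\[
\E\bigl(e^{su_i^{[j]}}\bigr)\le\kappa_s\bigl(1+\kappa_s\Wb^s\bigr)P_m(s)^2\,w_{m+1}^s .
\]
This settles \(d<2\). For \(d=2\), the same bound with exponent \(t\), Jensen's inequality and \eqref{eq-crit} give
\[
\E\bigl(e^{su_i^{[j]}}\bigr)\le K(2/c)^{s(m+1)}4^{-s(m+1)}=K(2c)^{-s\,d_\X(i,j)}.\qedhere
\]
\end{proof}

\end{document}
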